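# A parity proof of Kaletha's decomposition of splitting invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaletha proved that the Langlands–Shelstad splitting invariant of a maximal torus in a split real group is a product of explicit cocycles, one for each root in a strongly orthogonal set. We give a short proof of this theorem at the level of cocycles. The main point is that a certain sign is trivial. The sign equals $(-1)^{|O|/2}$ for a set of roots $O$ on which, outside type $G_2$, a Klein four-group acts freely.

## 1. The theorem

Let $G$ be a split connected reductive group over $\mathbb R$ with a real pinning $(T_0,B_0,\{X_\delta\}_{\delta\in\Delta})$. Write $R$ for the root system, $W$ for the Weyl group and $\sigma$ for complex conjugation. We identify a cocycle of $\Gamma=\{1,\sigma\}$ with its value at $\sigma$. For $w\in W$ and a root $\alpha>0$, put
$$N(w)=\{\beta>0: w^{-1}\beta<0\},\qquad N_\alpha=N(s_\alpha).$$

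**Tits lifts.** The pinning gives homomorphisms $\psi_\delta:\mathrm{SL}_2\to G$ for $\delta\in\Delta$. Set $n(s_\delta)=\psi_\delta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and define $n(w)\in G(\mathbb R)$ by multiplying along any reduced word for $w$. We use the standard multiplication rule [LS, Lemma 2.1.A]:
$$n(u)\,n(v)=\Big(\prod_{\beta\in N(u)\setminus N(uv)}\beta^\vee(-1)\Big)\,n(uv).\tag{1}$$

**The splitting invariant.** Let $T=hT_0h^{-1}$ be a maximal torus defined over $\mathbb R$. Then $h^{-1}\sigma(h)$ represents some $w\in W$ with $w^2=1$. The map $\mathrm{Int}(h)$ is a real isomorphism $T_0^w\to T$, where $T_0^w$ is $T_0$ with Galois action $w\circ\sigma$.

As in [K], take the $a$-data, transported to $T$ by $h$, with $a_\beta=i$ on $N(w)$, $a_\beta=1$ on the other positive roots, and $a_{-\beta}=-a_\beta$. By definition [LS, §2.3], the splitting invariant is the class of the cocycle
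$$\lambda(T,h)=h\,m(w)\,\sigma(h)^{-1},\qquad m(w)=\Big(\prod_{\beta\in N(w)}\beta^\vee(i)\Big)\,n(w).\tag{2}$$

**Cayley transforms.** For each $\alpha>0$ choose $\mu_\alpha\in W$ with $\mu_\alpha^{-1}\alpha\in\Delta$, and put
$$\varphi_\alpha=\mathrm{Int}(n(\mu_\alpha))\circ\psi_{\mu_\alpha^{-1}\alpha},\qquad g_\alpha=\varphi_\alpha\Big(\tfrac1{\sqrt2}\left(\begin{smallmatrix}1&i\\ i&1\end{smallmatrix}\right)\Big).$$
Then $\sigma(g_\alpha)=g_\alpha^{-1}$, and $g_\alpha^2$ represents $s_\alpha$. Following Kaletha, define
$$P_\alpha=N_\alpha\cap N(\mu_\alpha),\qquad \rho_\alpha=\alpha^\vee(-1)\prod_{\beta\in P_\alpha}(\beta^\vee+s_\alpha\beta^\vee)(i)\ \in T_0.\tag{3}$$

A set $A\subset R$ is *strongly orthogonal* if $\alpha\pm\gamma\notin R\cup\{0\}$ for all distinct $\alpha,\gamma\in A$. Its elements are then orthogonal. For a strongly orthogonal set $A$ of positive roots, the groups $\varphi_\alpha(\mathrm{SL}_2)$, $\alpha\in A$, commute with one another. Put
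$$S_A=\prod_{\alpha\in A}s_\alpha,\qquad g_A=\prod_{\alpha\in A}g_\alpha,\qquad T_A=g_AT_0g_A^{-1}.$$
Since $g_A^{-1}\sigma(g_A)=g_A^{-2}$ represents $S_A$, the map $\mathrm{Int}(g_A):T_0^{S_A}\to T_A$ is an isomorphism of real tori. The maps obtained from all choices of the $\mu_\alpha$ are called the *canonical isomorphisms*.

Call a strongly orthogonal set $A$ of positive roots *admissible* if:

* **(A1)** the sets $N_\alpha$, $\alpha\in A$, are pairwise disjoint;
* **(A2)** whenever two elements of $A$ lie in the same component of type $G_2$, one of them is simple.

Single positive roots are admissible, and so are subsets of admissible sets.

**Theorem.** *Let $A$ be admissible.*

**(a)** *For all $\alpha,\gamma\in A$, the element $\rho_\alpha$ centralizes $\varphi_\gamma(\mathrm{SL}_2)$, and in particular is fixed by $s_\gamma$. It lies in both $Z^1(\Gamma,T_0^{S_A})$ and $Z^1(\Gamma,T_A)$.*

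**(b)** *The splitting cocycle decomposes as*
$$\lambda(T_A,g_A)=\prod_{\alpha\in A}\rho_\alpha=\prod_{\alpha\in A}\mathrm{Int}(g_{A\setminus\{\alpha\}})\,\lambda(T_{\{\alpha\}},g_\alpha).$$

**(c)** *The torus $T_A$ does not depend on the $\mu_\alpha$. Every canonical isomorphism $T_0^{S_A}\to T_A$ sends each $\rho_\alpha$, $\alpha\in A$, to itself.*

*Moreover, admissible sets account for all tori:*

**(d)** *Every strongly orthogonal set is $W$-conjugate to an admissible one. Every maximal $\mathbb R$-torus of $G$ is $G(\mathbb R)$-conjugate to $T_A$ for some admissible $A$.*

## 2. Previous work and what is new

The theorem is due to Kaletha [K, Corollary 3.6 and 3.8–3.16]; we use the numbering of the arXiv version. He takes $G$ semisimple and simply connected, and takes $A$ inside a maximal strongly orthogonal set satisfying (A2) and a condition he calls $\#\#$. Condition (A1) is the case of $\#\#$ concerning single reflections, so the statement above contains his. Passing to reductive groups is formal, and we claim no novelty for it.

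Kaletha's proof is the only one I know of. Kottwitz [Ko] and Adams–Kaletha [AdK] give other descriptions of the splitting invariant or of the factor $\Delta_I$, through Kostant sections and covers of tori. I know of no derivation of the decomposition from those descriptions.

The contribution of this note is a simpler proof. It differs from that of [K] in three places.

1. **The rank-one formula.** In [K] it is obtained by changing the Borel subgroup and analysing four families of correction terms from the proof of [LS, Lemma 2.3.B]. Here it comes from one application of (1) (Lemma 1).

2. **Invariance of $\rho_\alpha$ under $s_\gamma$.** This is the heart of the theorem. The proof in [K] uses a sign formula for Chevalley systems, two evaluations of a product in the normalizer of $T_0$, and simple connectedness. It also needs a lemma on short lattice vectors and a case analysis of when $\alpha^\vee+\gamma^\vee$ is divisible by $2$. We replace all of this by counting one set modulo $4$ (Lemma 2). The product formula is then a cancellation among commuting elements.

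3. **The combinatorial preparation.** We need neither the equivalence of (A1) with $\#\#$ nor the Agaoka–Kaneda classification [AgK] of maximal strongly orthogonal sets.

We keep four elementary ideas from [K] and reprove them where they are used: the pairing $\beta\leftrightarrow-s_\alpha\beta$ (his Lemma 3.3), observation (6) below (the first step of his Proposition 2.7), the lexicographic order (his Lemma 2.5), and the reduction to the tori $T_A$ (his Fact 3.11). Expressing signs of Tits lifts by sums of Cartan integers is also familiar; see [R].

No result of [K] is assumed. Beyond textbook facts on roots and root subgroups, parts (a)–(c) use only (1). Part (d) uses two classical results, stated in its proof.

## 3. The proof

### The rank-one formula

Fix $\alpha>0$, and write $\mu=\mu_\alpha$ and $\delta=\mu^{-1}\alpha$. The involution $-s_\alpha$ preserves $N_\alpha$ and fixes $\alpha$. If $\beta\in N_\alpha\setminus\{\alpha\}$, then $\mu^{-1}\beta\neq\pm\delta$. As $\delta$ is simple, the roots $\mu^{-1}\beta$ and $\mu^{-1}(-s_\alpha\beta)=-s_\delta\mu^{-1}\beta$ have opposite signs. Hence
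$$N_\alpha=\{\alpha\}\ \sqcup\ P_\alpha\ \sqcup\ (-s_\alpha P_\alpha).\tag{4}$$

**Lemma 1.** *For every $\alpha>0$ we have $m(s_\alpha)\,g_\alpha^2=\rho_\alpha$.*

*Proof.* Since $\mu\delta>0$, we have $n(\mu)n(s_\delta)=n(\mu s_\delta)=n(s_\alpha\mu)$. The identity $\left(\begin{smallmatrix}0&i\\ i&0\end{smallmatrix}\right)=\left(\begin{smallmatrix}0&1\\ -1&0\end{smallmatrix}\right)\left(\begin{smallmatrix}-i&0\\ 0&i\end{smallmatrix}\right)$ therefore gives
$$g_\alpha^2=n(s_\alpha\mu)\,n(\mu)^{-1}\,\alpha^\vee(-i).$$
Apply (1) with $u=s_\alpha$ and $v=s_\alpha\mu$, and then (4):
$$n(s_\alpha)\,g_\alpha^2=\alpha^\vee(-i)\prod_{\beta\in N_\alpha\setminus P_\alpha}\beta^\vee(-1)=\alpha^\vee(i)\prod_{\beta\in P_\alpha}(s_\alpha\beta^\vee)(-1).\tag{5}$$
Also by (4),
$$\prod_{\beta\in N_\alpha}\beta^\vee(i)=\alpha^\vee(i)\prod_{\beta\in P_\alpha}\beta^\vee(i)\,(s_\alpha\beta^\vee)(-i).$$
The product of these two expressions is $\rho_\alpha$. ∎

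### The parity argument

Let $\alpha,\gamma$ be distinct elements of an admissible set, and let $\beta\in N_\alpha$. Both $\beta$ and $-s_\alpha\beta$ lie in $N_\alpha$, so by (A1) neither lies in $N_\gamma$. Thus $s_\gamma\beta>0$ and $-s_\alpha s_\gamma\beta>0$, which says that $s_\gamma\beta\in N_\alpha$. Therefore
$$s_\gamma N_\alpha=N_\alpha.\tag{6}$$

**Lemma 2.** *If $A$ is admissible, then $\gamma(\rho_\alpha)=1$ for all $\alpha,\gamma\in A$.*

*Proof.* For $\gamma=\alpha$ this follows from (3), since $\langle\alpha,\alpha^\vee\rangle=2$ and $\langle\alpha,\beta^\vee+s_\alpha\beta^\vee\rangle=0$.

Let $\gamma\ne\alpha$, and put
$$O=\{\beta\in N_\alpha:\ \langle\gamma,\beta^\vee\rangle\text{ is odd}\}.$$
The commuting involutions $-s_\alpha$ and $s_\gamma$ preserve $N_\alpha$, and each changes the sign of $\langle\gamma,\beta^\vee\rangle$. So they define an action of $(\mathbb Z/2)^2$ on $O$. Since $\alpha\notin O$, equation (4) shows that $P_\alpha$ contains exactly half of $O$. As $s_\alpha\gamma=\gamma$, formula (3) gives
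$$\gamma(\rho_\alpha)=\prod_{\beta\in P_\alpha}(-1)^{\langle\gamma,\beta^\vee\rangle}=(-1)^{|O|/2}.\tag{7}$$

It remains to show that $4$ divides $|O|$. Consider the rank-two root system $R'=R\cap(\mathbb R\alpha+\mathbb R\gamma)$.

Suppose $R'$ is not of type $G_2$. By strong orthogonality, it is then $A_1\times A_1$, or $B_2$ with $\gamma$ long. In both cases $\langle\gamma,\beta^\vee\rangle\in\{0,\pm2\}$ for all $\beta\in R'$, so $O\cap R'=\emptyset$. A root fixed by $-s_\alpha$ or by $-s_\alpha s_\gamma$ lies in $R'$, and a root fixed by $s_\gamma$ is orthogonal to $\gamma$. None of these roots lies in $O$. So the action is free, and $4$ divides $|O|$.

Suppose $R'$ is of type $G_2$. Then it is a component of $R$, so it contains $N_\alpha$, and (A2) applies. If $\alpha$ is simple, then $O=\emptyset$. If $\gamma$ is simple, then $N_\alpha$ consists of the five positive roots of $R'$ other than $\gamma$, because $s_\alpha=-s_\gamma$ on $R'$. The four of these other than $\alpha$ have $\langle\gamma,\beta^\vee\rangle\in\{\pm1,\pm3\}$, so $|O|=4$. ∎

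### Proof of the theorem

**(a)** By Lemma 2, $\rho_\alpha$ acts trivially on the root subgroups for $\pm\gamma$, so it centralizes $\varphi_\gamma(\mathrm{SL}_2)$. In particular it commutes with $g_\gamma$ and is fixed by $s_\gamma$, for every $\gamma\in A$. Hence it lies in $T_A$ and is fixed by $S_A$. By (3), $\sigma(\rho_\alpha)=\rho_\alpha^{-1}$. This gives both cocycle conditions.

**(b)** If $u,v\in W$ and $uN(v)$ consists of positive roots, then $N(uv)=N(u)\sqcup uN(v)$. The lengths of $u$ and $v$ then add, so $n(uv)=n(u)n(v)$, and hence $m(uv)=m(u)m(v)$. By (6) this applies to $u=S_{A\setminus\{\alpha\}}$ and $v=s_\alpha$. Induction on $|A|$ and Lemma 1 give
$$m(S_A)=\prod_{\alpha\in A}m(s_\alpha)=\prod_{\alpha\in A}\rho_\alpha\,g_\alpha^{-2}.$$
All the $\rho_\alpha$ and $g_\gamma$ commute with one another, and $\sigma(g_A)^{-1}=g_A$. So (2) becomes
$$\lambda(T_A,g_A)=g_A\Big(\prod_{\alpha\in A}\rho_\alpha\Big)g_A^{-2}\,g_A=\prod_{\alpha\in A}\rho_\alpha .$$
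In particular $\lambda(T_{\{\alpha\}},g_\alpha)=\rho_\alpha$. Since $\mathrm{Int}(g_{A\setminus\{\alpha\}})$ fixes $\rho_\alpha$, the second equality in (b) follows.

**(c)** A different choice of $\mu_\alpha$ multiplies the root vector $d\varphi_\alpha\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ by a scalar $c$. It therefore replaces $g_\alpha^2$ by $g_\alpha^2\,\alpha^\vee(c^{-1})$ and, by Lemma 1, replaces $\rho_\alpha$ by $\rho_\alpha\,\alpha^\vee(c^{-1})$. Since $\alpha(\rho_\alpha)=1$ for both choices, $c=\pm1$. So $g_\alpha$ is replaced by $g_\alpha^{\pm1}$.

Every product $\prod_{\gamma\in A}g_\gamma^{\pm1}$ conjugates $T_0$ onto $T_A$, because each $g_\gamma^2$ normalizes $T_0$. By (a), every such product commutes with each $\rho_\alpha$, $\alpha\in A$.

**(d)** Extend a strongly orthogonal set $\{\alpha_1,\dots,\alpha_k\}$ to an orthogonal basis of the real span of $R$, and order $R$ lexicographically by coordinates. The $\alpha_j$ are positive for this order, and $s_{\alpha_j}$ changes only the sign of the $j$-th coordinate. So, for this order, $N_{\alpha_j}$ consists of the positive roots whose first nonzero coordinate is the $j$-th. This gives (A1).

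If $\alpha_j$ and $\alpha_l$, with $j<l$, lie in a component of type $G_2$, then $N_{\alpha_l}$ lies in their span. Hence $N_{\alpha_l}=\{\alpha_l\}$ and $\alpha_l$ is simple. This gives (A2). The element of $W$ carrying this positive system to that of $B_0$ carries our set to an admissible one.

For the second assertion we use two classical facts.

* Every $w\in W$ with $w^2=1$ is the product of the reflections in a strongly orthogonal set [B, Ch. VI, §1, Exercise 15].
* If $T,T'$ are maximal $\mathbb R$-tori, and $\mathrm{Int}(x):T\to T'$ is defined over $\mathbb R$ for some $x\in G(\mathbb C)$, then $T$ and $T'$ are $G(\mathbb R)$-conjugate [S, Theorem 2.1].

Write a given torus as $T=hT_0h^{-1}$, with $w$ as in §1. Multiplying $h$ on the right by a Tits lift conjugates $w$, so we may assume that $w=S_A$ with $A$ admissible. Then $\mathrm{Int}(g_Ah^{-1}):T\to T_A$ is defined over $\mathbb R$, and the second fact applies. ∎

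## 4. Complements

**Arbitrary $a$-data in rank one.** Multiply (5) by $\prod_{\beta\in N_\alpha}\beta^\vee(a_\beta)$, and use (4) and $a_{-\beta}=-a_\beta$. This shows that for any $a$-data the splitting cocycle of $T_{\{\alpha\}}$, transported to $T_0$ by $g_\alpha$, is
$$\alpha^\vee(ia_\alpha)\prod_{\beta\in P_\alpha}\beta^\vee(a_\beta)\,(s_\alpha\beta^\vee)(a_{s_\alpha\beta})^{-1}.$$
This recovers [K, Corollary 3.5].

**Condition (A2) cannot be dropped.** In $G_2$, with simple roots $a$ (short) and $b$ (long), take $\alpha=a+b$ and $\gamma=3a+b$. They are strongly orthogonal, and (A1) holds because $s_\alpha=-s_\gamma$. But $s_\alpha=s_bs_as_b$ has length $3$, so $|O|=2$, and (7) gives $\gamma(\rho_\alpha)=-1$. Then $\rho_\alpha\cdot s_\alpha s_\gamma\sigma(\rho_\alpha)=\gamma^\vee(-1)\ne1$. Thus $\rho_\alpha$ is not a cocycle of $T_0^{s_\alpha s_\gamma}$.

**Comparison of tori.** The application in [K, §5] takes the following explicit form. Let $A$ be admissible, and put
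$$Y=X_*(T_0),\qquad Y_A=\{y\in Y:S_Ay=-y\},\qquad I_A=(1-S_A)Y.$$
Identify $T_A$ with $T_0^{S_A}$ by $g_A$. The Tate–Nakayama isomorphism $Y_A/I_A\to H^1(\Gamma,T_A)$ sends $y$ to the class of $y(-1)$. Set $\eta_\alpha=\sum_{\beta\in P_\alpha}\beta^\vee$.

**Corollary.** *The splitting invariant of $T_A$ corresponds to*
$$\nu_A=\sum_{\gamma\in A}\Big(1+\frac12\sum_{\alpha\in A\setminus\{\gamma\}}\langle\gamma,\eta_\alpha\rangle\Big)\gamma^\vee\ \in Y_A .$$

*Proof.* The coefficients are integers by (7) and Lemma 2. Put $\eta=\sum_{\alpha\in A}\eta_\alpha$. Substituting
$$s_\alpha\eta_\alpha=S_A\eta_\alpha+\sum_{\gamma\in A\setminus\{\alpha\}}\langle\gamma,\eta_\alpha\rangle\gamma^\vee$$
into (3) gives $\prod_{\alpha\in A}\rho_\alpha=\nu_A(-1)\cdot(\eta+S_A\eta)(i)$. The last factor is the coboundary $t\cdot(S_A\sigma(t))^{-1}$ of $t=\eta(i)$. ∎

Now let $A'\subset A$, and let $s:Y\to\mathbb C^\times$ be a character invariant under both $S_{A'}$ and $S_A$. An endoscopic element as in [K, Lemma 5.2] is such a character. It kills $I=I_{A'}+I_A$. So the characters it defines on $H^1(\Gamma,T_{A'})$ and $H^1(\Gamma,T_A)$ factor, compatibly, through the source and target of the embedding
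$$Y_{A'}/(Y_{A'}\cap I)\hookrightarrow Y_A/I .$$
These are Kaletha's quotients. The resulting map between quotients of cohomology groups does not depend on the choice of $g_\gamma$ for $\gamma\in A\setminus A'$, since $s_\gamma$ acts trivially on $Y_{A'}$. By the corollary,
$$\langle s,\lambda(T_A,g_A)\rangle=s(\nu_A-\nu_{A'})\,\langle s,\lambda(T_{A'},g_{A'})\rangle .$$
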